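\documentclass{article}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\title{Zero temperature dynamics of random $k$-SAT\\ up to the algorithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the zero temperature Metropolis chain for a random $k$-SAT formula with $n$ variables, started from a random assignment. We assume that $k$ is large and that the clause density is at most $2^k(\log k-4\log\log k)/k$. We prove that the chain reaches any positive energy density in $O(n)$ steps and a satisfying assignment in subexponential time.
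\end{abstract}

\section{Introduction}

A random $k$-SAT formula with $n$ variables and $\alpha n$ clauses is believed to be hard to solve long before it ceases to have solutions. For large $k$, solutions exist up to the density $\alpha=2^k\log2-O(1)$ \cite{DSS}. The classical unit clause heuristics find them for $\alpha$ of order $2^k/k$ \cite{ChF}. Achlioptas and Coja-Oghlan \cite{AC} proved that the set of solutions shatters beyond
\begin{equation}\label{alg}
 \alpha=(1+o_k(1))\,\frac{2^k\log k}{k},
\end{equation}
and Coja-Oghlan \cite{C} designed an algorithm, Fix, that works up to this density. Bresler and Huang \cite{BH} showed that local and low degree algorithms fail beyond about $4.911$ times \eqref{alg}, even if they may leave a small fraction of the clauses violated. For these reasons \eqref{alg} is called the {\it algorithmic threshold}.

In practice, random formulas are often solved by local search. The energy of an assignment is the number of clauses it violates. The simplest procedure is to pick a variable at random and to flip it unless this raises the energy. This is the {\it zero temperature Metropolis chain}; in physical terms it describes a sudden quench. The flips that preserve the energy are important. A search that accepts only strict improvements already stops at positive energy density on random 3-SAT \cite{BS}, while Selman, Levesque and Mitchell \cite{SLM} found that sideways moves help greatly. Alava et al.\ \cite{Al} observed numerically that a related search, which also never goes uphill, solves formulas of very high density. We refer to \cite{KK} for a discussion of the underlying landscape. It is thus natural to ask whether the quench can be trapped below the algorithmic threshold.

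Rigorous results on local search mostly concern Papadimitriou's Walksat \cite{P}, which flips a random variable of a violated clause regardless of the energy. It succeeds on random 3-SAT up to density $1.63$ \cite{AB}. For large $k$, Coja-Oghlan and Frieze \cite{CF} proved that it succeeds up to $2^k/(25k)$. It needs exponential time beyond $C2^k(\log k)^2/k$ \cite{CHH}. To our knowledge, no positive result for a search of this kind went beyond the order $2^k/k$, and for the zero temperature chain even this order was not known.

In the present paper we show that the quench is not trapped up to the algorithmic threshold. Two difficulties have to be addressed. The chain is irreversible and not ergodic, so its law cannot be obtained from a mixing estimate. Moreover, at density \eqref{alg} the great majority of the variables cannot be flipped without violating a clause, and a small change in the statistics of the assignment could block all of them.

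Our argument compares two entropies. Write $\alpha=2^kd/k$. A typical assignment has about $e^{-d}n$ unblocked variables, and losing half of them is a large deviation with cost of order $e^{-d}n$. On the other hand, the law of the chain can concentrate only when the energy drops. The initial energy is about $dn/k$. If each drop costs a power of $\log k$ on average, then the chain never loses enough entropy to become blocked. The cost of a drop is the logarithm of the time spent waiting for it. We bound this time by a Dirichlet form estimate, which in turn uses the entropy bound. The two estimates are therefore proved together, by induction on the energy scale.

Several ingredients come from earlier work. Transferring exponentially likely properties from a fixed assignment to a formula dependent one is the planting idea of \cite{AC}. Our bound on the largest atom of the law is related to entropy compression \cite{Mo,AI}. The recursion in Section \ref{sec:rear} is a weighted form of whitening \cite{Pa,MMW,AR} and of Semerjian's minimal rearrangements \cite{Se}; large deviations of whitening were studied by the cavity method in \cite{BDSZ}. Releasing three variables of each endangered clause is a device used in Fix \cite{C}. The Dirichlet form is estimated by canonical paths \cite{JS,DS}. That such local estimates allow a slowly mixing chain to optimize was shown by Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW}; see also \cite{DT}. Those works treat reversible chains with arbitrary initial data, whereas the entropy of the initial state is essential here.

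Our time bound is linear in $n$ as long as the energy is proportional to $n$. For the last violated clauses it is only subexponential. We expect that the chain removes them in polynomial time, but we do not prove this. We do show that after $O(n)$ steps the rest of a descending path to a solution can be computed in polynomial time.

\section{Main theorem and conditions}

Let $V$ be a set of $n$ Boolean variables. The formula $\Phi$ consists of $m=\lfloor\alpha n\rfloor$ independent clauses, each uniformly distributed over the $2^k\binom nk$ disjunctions of $k$ literals on distinct variables. For $\sigma\in\{0,1\}^V$, let $H(\sigma)$ be the number of violated clauses, and let $\sigma^x$ be obtained from $\sigma$ by flipping $x$.

The initial state $\sigma_0$ is uniform and independent of $\Phi$. Given $\sigma_t$, we choose $x\in V$ uniformly and set
\[
 \sigma_{t+1}=\begin{cases}\sigma_t^x&\text{if }H(\sigma_t^x)\le H(\sigma_t),\\ \sigma_t&\text{otherwise.}\end{cases}
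\]
Let $\tau_h=\min\{t:H(\sigma_t)\le h\}$. We assume that
\begin{equation}\label{cond}
 0<\alpha\le\frac{2^k}{k}\,\big(\log k-4\log\log k\big).
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $k_0$ with the following property. Fix $k\ge k_0$ and $\alpha$ satisfying \eqref{cond}. Then, with probability tending to one as $n\to\infty$,
\begin{equation}\label{time}
 \tau_h\le n\exp\Big[C_k\Big(\frac n{h+1}\Big)^{1-\frac1{20k}}\Big]
 \qquad\text{for all } h=0,1,\dots,n,
\end{equation}
where $C_k$ depends only on $k$.
\end{theorem}

Thus for every $\gamma>0$ at most $\gamma n$ clauses are violated after $O_{k,\gamma}(n)$ steps. The case $h=0$ says that the chain finds a satisfying assignment. Since the law of $\Phi$ is invariant under negating variables, the theorem also holds for any initial state chosen independently of $\Phi$.

\begin{theorem}\label{completion}
Under the same conditions, for every $\varepsilon>0$ there is an integer $R=R(k,\varepsilon)$ such that the following holds with probability tending to one. Given $\Phi$ and $\sigma_{Rn}$, a deterministic polynomial time algorithm finds a sequence of at most $\varepsilon n$ flips that ends in a satisfying assignment and never violates a satisfied clause.
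\end{theorem}

{\it Conventions.} We write $L=\log k$. The letters $C,C_0,C_1,\dots$ denote absolute constants, and $C_k$ denotes constants depending only on $k$. The values of $C$ and $C_k$ may vary between occurrences. We always take $k$ sufficiently large, and then $n$ sufficiently large depending on $k$. In expressions such as $c\cap Y$, the clause $c$ stands for its set of variables. For a function $w$ and a set $S$ we put $w(S)=\sum_{x\in S}w(x)$.

\subsection{Outline of the proof}

{\it Step 1.} In Sections \ref{sec:formulas} and \ref{sec:conf} we define good formulas and $D$-good configurations. A fixed assignment fails to be $D$-good with probability at most $e^{-2Dn}$. Hence the chain stays $D$-good as long as its law has no atom larger than $2^{-n}e^{Dn}$. The growth of the atoms is estimated in Section \ref{sec:entropy}.

\medskip
{\it Step 2.} In Section \ref{sec:rear} we attach a cost to each violated clause of a good configuration. The cost controls a sequence of allowed flips that satisfies the clause. A clause can be expensive only if nearly all its variables are expensive, so the expansion of the formula gains a factor of order $1/k$ at each level of the recursion.

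\medskip
{\it Step 3.} In Section \ref{sec:dir} these sequences are used as canonical paths. They bound the time needed to halve the energy, and thereby the entropy lost in doing so. In Section \ref{sec:proof} we sum the losses over all scales and find that $D$ remains of order $L^3/k$. Step 1 is valid up to $D$ of order $L^4/k$, so the induction closes.

\section{Good formulas}\label{sec:formulas}

The factor graph of $\Phi$ is the bipartite graph joining each clause to its variables. Let $\Gamma_j(x)$ be the number of its vertices within distance $2j+1$ of the variable $x$.

\begin{lemma}\label{lm:formula}
There is $\theta_k>0$ such that the following hold with probability tending to one.
\begin{itemize}
\item[(F1)] If $Y\subset V$ and $|Y|\le n/\sqrt k$, then at most $4|Y|/k$ clauses satisfy $|c\cap Y|\ge k-3$.
\item[(F2)] If $1\le|Y|\le\theta_kn$, then $\sum_c(|c\cap Y|-1)_+<\frac76|Y|$.
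\item[(F3)] For all $j\ge0$ we have $\sum_x\Gamma_j(x)^4\le e^{6k(j+1)}n$.
\item[(F4)] For all but $\sqrt n$ clauses, the ball of radius $3\sqrt{\log n}$ around the clause induces a tree.
\end{itemize}
\end{lemma}

A formula with these properties is called {\bf good}. The proof of the lemma is given in Appendix \ref{app:formula}.

\section{Good configurations}\label{sec:conf}

Fix $\Phi$ and $\sigma$. A variable of a clause is {\it true} or {\it false in that clause} according to the value of its literal. A clause is {\it tight} if it has at most one true variable. It is {\it critical for $x$} if $x$ is its only true variable. Set
\begin{align*}
 b_x&=\#\{\text{clauses critical for }x\},\\
 B_x&=\#\{\text{clauses containing $x$ with at most three true variables}\}.
\end{align*}
Clearly $b_x\le B_x$. We call $x$ {\it free} if $b_x=0$ and {\it heavy} if $B_x>k^{12}$. A tight clause is {\it exceptional} if fewer than three of its false variables are both free and not heavy. The set of exceptional clauses is denoted by $\cX$.

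Throughout the paper the parameter $D$ lies in the range
\begin{equation}\label{range}
 \frac{L^3}{k}\le D\le\frac{L^4}{24k}.
\end{equation}

\begin{definition}
The configuration $\sigma$ is {\bf $D$-good} if
\begin{equation}\label{good}
 \sum_xb_x\one(b_x>10L)\le4Dn,\qquad
 \sum_{x\ \mathrm{heavy}}B_x\log B_x\le8Dn,\qquad
 |\cX|\le\frac{Dn}{L^2}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:LD}
For every fixed $\sigma$ and every $D$ satisfying \eqref{range},
\[
 \PP_\Phi(\sigma\text{ is not $D$-good})\le e^{-2Dn}.
\]
\end{proposition}

We prove this in Appendix \ref{app:LD}. It is the only place where the precise form of \eqref{cond} matters.

\section{Global entropy}\label{sec:entropy}

For fixed $\Phi$, write the transition matrix as $P=P_0+P_1$. Here $P_1(\sigma,\sigma^x)=1/n$ if $H(\sigma^x)<H(\sigma)$, and the other entries of $P_1$ vanish. Thus $P_0$ contains the rejected flips and the flips that preserve the energy. It is symmetric. Both $P_0$ and $P_1$ have nonnegative entries, and all their row and column sums are at most one. They are therefore contractions of $\ell^\infty$ and of $\ell^2$, acting from either side. All norms refer to the counting measure on $\{0,1\}^V$.

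\begin{lemma}\label{lm:entropy}
Let $1\le h\le N$ be integers, and let $\mu$ be a measure of mass at most one supported on $\{H\le h\}$. Then
\begin{equation}\label{sup}
 \|\mu P^t\|_\infty\le(eN/h)^h\,\|\mu\|_\infty,\qquad 0\le t\le N.
\end{equation}
Moreover, suppose that a set $A$ satisfies $\|\one_AP_0\one_A\|_{2\to2}\le1-g$ with $0<g<1$. Then the mass of the trajectories that start from $\mu$ and stay in $A$ up to time $N$ is at most
\begin{equation}\label{stay}
 2^{n/2}(eN/h)^h\,e^{-g(N-h)}.
\end{equation}
\end{lemma}

{\it Proof.} Expand $(P_0+P_1)^t$ into words. A word with more than $h$ letters $P_1$ annihilates $\mu$, because each such letter lowers the energy. The number of the other words is at most $\sum_{j\le h}\binom Nj\le(eN/h)^h$. This gives \eqref{sup}.

For the second claim, expand $\mu(\one_AP\one_A)^N$ in the same way. Each nonzero term has at least $N-h$ factors $\one_AP_0\one_A$. It remains to use $\|\mu\|_2\le1$ and $\|\cdot\|_1\le2^{n/2}\|\cdot\|_2$. $\Box$

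\section{Local rearrangements}\label{sec:rear}

In this section $\Phi$ is good and $\sigma$ is $D$-good.

\subsection{The cost function}

Define the weight
\[
 w(x)=(1+b_x)\,\lceil\log(k+B_x)\rceil .
\]
If $x$ is not heavy, then $w(x)\le13L(1+b_x)\le k^{13}$. If $x$ is heavy, then $w(x)\le2B_x\log B_x$. By \eqref{good}, every $S\subset V$ therefore satisfies
\begin{equation}\label{wS}
 w(S)\le C\big(L^2|S|+LDn\big),\qquad w(S)\le k^{13}|S|+16Dn .
\end{equation}

We look for a cost $s$, defined on variables and on tight clauses, such that
\begin{equation}\label{cost}
\begin{split}
 s(x)&=w(x)+\sum_{c\text{ critical for }x}s(c),\\
 s(c)&=3\times\big(\text{the third smallest of the values $s(y)$, $y$ false in $c$}\big).
\end{split}
\end{equation}
Start from $s^{(0)}=0$. Let $s^{(r+1)}(x)$ be the right side of the first line evaluated at $s^{(r)}$, and obtain $s^{(r+1)}(c)$ from these values by the second line. The iterates increase with $r$. Their limit $s$ solves \eqref{cost} with values in $[1,\infty]$.

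Put $q=600L^2$. For a set $\cC$ of clauses, let $V(\cC)$ be the set of variables occurring in them.

\begin{lemma}\label{lm:contract}
The cost $s$ is finite, and $s(V)\le C_kn$. Every set $\cC$ of tight clauses satisfies
\begin{equation}\label{contract}
 s(\cC)\le39L|\cC|+3q|\cC\cap\cX|+\frac{12}k\,s(V(\cC)).
\end{equation}
\end{lemma}

{\it Proof.} We first prove \eqref{contract} for each iterate $s^{(r)}$. A free variable that is not heavy has cost at most $13L$. Hence a tight clause outside $\cX$ has cost at most $39L$.

Suppose that $x$ is not heavy, that $b_x\le10L$, and that no exceptional clause is critical for $x$. Then
\[
 s^{(r)}(x)\le13L(1+10L)+390L^2\le q .
\]
By \eqref{good}, these conditions fail for at most $CDn\le n/\sqrt k$ variables. Thus (F1) applies to the sets
\[
 Y_t=\{y\in V(\cC):s^{(r)}(y)>t\},\qquad t\ge q.
\]
If $c\in\cC$ and $s^{(r)}(c)>3t$, then all but at most two false variables of $c$ lie in $Y_t$. So $|c\cap Y_t|\ge k-3$, and we obtain
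\[
 \sum_{c\in\cC}\big(s^{(r)}(c)-3q\big)_+
 \le3\int_q^\infty\frac{4|Y_t|}{k}\,dt\le\frac{12}k\,s^{(r)}(V(\cC)).
\]
This proves \eqref{contract} for $s^{(r)}$.

Applying it to the set of all critical clauses gives
\[
 s^{(r+1)}(V)\le w(V)+4qm+\frac{12}k\,s^{(r)}(V).
\]
Since $12/k<1$, the sums $s^{(r)}(V)$ are bounded by $C_kn$, and we may let $r\to\infty$. $\Box$

\subsection{Bound on the cost of the violated clauses}

For $0<\gamma\le1$, set $J(\gamma)=\lfloor\log(1/\gamma)/(16k)\rfloor$ and
\begin{equation}\label{u}
 u(\gamma)=\begin{cases}L/k&\text{if }\gamma>k^{-16},\\[2pt]
 (12/k)^{\max\{1,J(\gamma)\}}&\text{if }\gamma\le k^{-16}.\end{cases}
\end{equation}
Note that
\begin{equation}\label{udecay}
 u(\gamma)\le\min\big\{L/k,\ 3\gamma^{1/(16k)}\big\}.
\end{equation}

\begin{proposition}\label{prop:cost}
If $H(\sigma)\le\gamma n$, then the total cost of the violated clauses is at most $nG(\gamma,D)$, where
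\[
 G(\gamma,D)=C_0\big(\gamma L^2+D\,u(\gamma)\big)
\]
and $C_0\ge1$ is an absolute constant.
\end{proposition}

{\it Proof.} Let $\cC_0$ be the set of violated clauses. Recursively, let $S_j=V(\cC_j)$, and let $\cC_{j+1}$ be the set of clauses critical for some variable of $S_j$. We have
\[
 s(S_j)=w(S_j)+s(\cC_{j+1}),\qquad L|\cC_{j+1}|\le w(S_j).
\]
Since $s$ is bounded, iterating \eqref{contract} yields
\begin{equation}\label{series}
 s(\cC_0)\le4q\gamma n+\sum_{j\ge0}\Big(\frac{12}k\Big)^{j+1}a_j,
 \qquad a_j=40\,w(S_j)+3q|\cC_{j+1}\cap\cX| .
\end{equation}
We have $3q|\cX|\le CDn$ and $|S_0|\le k\gamma n$. Together with \eqref{wS} this gives
\begin{equation}\label{aj}
 a_j\le CL^2n,\qquad
 a_0\le C(k\gamma L^2+LD)n,\qquad
 a_0\le C(k^{14}\gamma+D)n .
\end{equation}
As $D\ge L^3/k$, the terms with $j\ge1$ in \eqref{series} contribute at most $CDn/k$. For the term $j=0$, use the second bound in \eqref{aj} if $\gamma>k^{-16}$, and the third one otherwise. This proves the proposition when $J(\gamma)\le1$.

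Now let $J=J(\gamma)\ge2$, so that $\sqrt\gamma\le e^{-8kJ}$. We have $w(y)\le(k+\deg y)^2$. The sum of $k+\deg y$ over the variables $y$ within distance $2j$ of $x$ is at most $2k\Gamma_j(x)$. Every variable of $S_j$ lies within distance $2j$ of $S_0$. By the Schwarz inequality and (F3),
\[
 a_j\le CL\,w(S_j)\le CLk^2\sum_{x\in S_0}\Gamma_j(x)^2\le e^{4k(j+1)}\sqrt\gamma\,n .
\]
The terms with $j<J$ in \eqref{series} thus contribute at most $e^{-4kJ}n$. By the first bound in \eqref{aj}, those with $j\ge J$ contribute at most $C(12/k)^{J+1}L^2n$. Both quantities are at most $CD(12/k)^Jn$. $\Box$

\subsection{Construction of the paths}

For a tight clause $c$, let $K(c)$ consist of its three cheapest false variables, with ties broken in a fixed way. By \eqref{cost},
\begin{equation}\label{third}
 s(y)\le s(c)/3\qquad\text{for }y\in K(c).
\end{equation}
Before flipping $x$, we must flip a false variable in every clause critical for $x$. On a tree these flips do not interfere with each other. The next lemma shows that they can be made compatible in the presence of cycles too.

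\begin{lemma}\label{lm:path}
Let $\cC$ be a set of violated clauses with $s(\cC)\le\theta_kn$. There are choices $v(c)\in K(c)$ with the following property. Let $T$ be the smallest set of variables that contains $v(c)$ whenever $c\in\cC$ or $c$ is critical for a variable of $T$. Then
\[
 |T|\le w(T)\le s(\cC).
\]
If the variables of $T$ are flipped once each in order of increasing cost, no satisfied clause ever becomes violated, and at the end all clauses of $\cC$ are satisfied.
\end{lemma}

{\it Proof.} Let $Z$ be the smallest set that contains all of $K(c)$ whenever $c\in\cC$ or $c$ is critical for a variable of $Z$. Call these clauses {\it active}. By \eqref{third} and induction on the cost, the variables generated in this way from a variable $x$, including $x$, have total weight at most $s(x)$. Hence
\[
 |Z|\le w(Z)\le s(\cC)\le\theta_kn .
\]

We define a graph on $Z$. Each active clause contributes a triangle on $K(c)$. Each clause with at least two true variables, all of them in $Z$, contributes one edge between two of its true variables.

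We claim that every nonempty induced subgraph has a vertex of degree at most two. Suppose that all degrees in the subgraph induced by $Y$ are at least three, and let $y\in Y$. Either its edges come from at least three clauses, or they come from two clauses, one of which has three variables in $Y$. In both cases
\[
 \sum_{c\ni y}\Big(1-\frac1{|c\cap Y|}\Big)\ge\min\Big\{\frac32,\ \frac23+\frac12\Big\}=\frac76 .
\]
Summing over $y\in Y$ contradicts (F2), and the claim follows.

The graph can therefore be properly colored with three colors, by the greedy algorithm. Fix one color. For each active $c$, let $v(c)$ be the unique element of $K(c)$ with this color. Then $T$ is an independent subset of $Z$.

We now flip the variables of $T$ in the stated order. A clause with at least two true variables under $\sigma$ has one outside $T$, so it stays satisfied. The same is true of a clause that is critical for a variable outside $T$. If $c$ is critical for $x\in T$, then $s(v(c))<s(x)$. Hence $v(c)$ becomes true in $c$ before $x$ is flipped, and it remains true. Finally, a clause violated by $\sigma$ stays satisfied from the first flip of one of its variables. Such a flip occurs for each clause of $\cC$. $\Box$

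\section{Lower bound on the Dirichlet form}\label{sec:dir}

Define
\[
 \Lambda(\gamma,D)=\frac{4G(\gamma,D)}\gamma,\qquad
 \ell(\gamma)=\begin{cases}1&\text{if }\gamma\ge e^{-\sqrt{\log n}},\\ \log n&\text{otherwise.}\end{cases}
\]
By \eqref{udecay},
\begin{equation}\label{Lambda}
 1\le\Lambda(\gamma,D)\le C_k\,\gamma^{-1+1/(16k)} .
\end{equation}

\begin{proposition}\label{prop:gap}
Let $\Phi$ be good, let $1\le h\le n$ and put $\gamma=h/n$. Let $A$ be the set of $D$-good configurations with $h/2<H(\sigma)\le h$. Then
\[
 \|\one_AP_0\one_A\|_{2\to2}\le1-g(\gamma,D),\qquad
 g(\gamma,D)=\gamma\,e^{-C_1\ell(\gamma)\Lambda(\gamma,D)},
\]
with an absolute constant $C_1$.
\end{proposition}

{\it Proof.} Write $\Lambda=\Lambda(\gamma,D)$ and $\ell=\ell(\gamma)$. The matrix $\one_AP_0\one_A$ is symmetric with nonnegative entries, so its norm is its largest eigenvalue. It thus suffices to bound $\cE(f)=\langle f,(I-P_0)f\rangle$ from below for real $f$ vanishing outside $A$. Set
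\[
 \delta_f(\eta,x)=\begin{cases}(f(\eta)-f(\eta^x))^2&\text{if }H(\eta^x)=H(\eta),\\
 f(\eta)^2&\text{if }H(\eta^x)<H(\eta),\\ 0&\text{otherwise.}\end{cases}
\]
The definition of $P_0$ gives
\begin{equation}\label{dirichlet}
 \sum_{\eta,x}\delta_f(\eta,x)\le2n\,\cE(f).
\end{equation}

\medskip
{\it Step 1. The paths.} Let $\sigma\in A$. Call a violated clause $c$ a {\it root} if $s(c)\le\Lambda$. When $\ell=1$, we require in addition that the ball around $c$ in (F4) is a tree. By Proposition \ref{prop:cost}, at most $h/4$ violated clauses have cost above $\Lambda$. When $\ell=1$, we also have $\sqrt n\le h/20$. Hence $\sigma$ has at least $h/5$ roots.

By \eqref{Lambda} we have $\Lambda\le\theta_kn$, so Lemma \ref{lm:path} applies to $\cC=\{c\}$ for each root $c$. Follow the resulting flips up to and including the first one that lowers the energy. Denote the set of pairs (current configuration, flipped variable) by $\pi(\sigma,c)$. It has at most $\Lambda$ elements. Telescoping and the Schwarz inequality give
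\begin{equation}\label{telescope}
 f(\sigma)^2\le\Lambda\sum_{(\eta,x)\in\pi(\sigma,c)}\delta_f(\eta,x).
\end{equation}

\medskip
{\it Step 2. The congestion.} We claim that a given pair $(\eta,x)$ belongs to $\pi(\sigma,c)$ for at most $e^{C\ell\Lambda}$ pairs $(\sigma,c)$. The configurations $\sigma$ and $\eta$ differ in at most $\Lambda$ variables, so there are at most $m(n+1)^\Lambda$ such pairs. This proves the claim when $\ell=\log n$.

Suppose that $\ell=1$. Let $T$ be the set from Lemma \ref{lm:path}. Form a subgraph $\cT$ of the factor graph as follows. Join $c$ to $v(c)$. For each $y\in T$ and each clause $c'$ critical for $y$ under $\sigma$, join $c'$ to $y$ and to $v(c')$.

By \eqref{third}, the cost drops by a factor of three in each generation. The number of generations is thus at most $\log_3\Lambda\le\sqrt{\log n}$. Hence $\cT$, together with all clauses that meet $T$, lies in a ball without cycles. It follows that $\cT$ is a tree in which each $y\in T$ has degree $1+b_y$. It also follows that a clause of $\cT$ meets $T$ only in its neighbors in $\cT$, and that any other clause meets $T$ at most once.

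For $y\in T$, list in a fixed order the clauses that contain $y$ and have at most two true variables under $\eta$. This list is determined by $\Phi$, $\eta$ and $y$. Since $\eta$ and $\sigma$ differ only on $T$, it includes all neighbors of $y$ in $\cT$. Moreover, each clause on the list has at most three true variables under $\sigma$. Its length is therefore at most $B_y$, where $b_y$ and $B_y$ always refer to $\sigma$.

We now describe $(\sigma,c)$ by a binary string, exploring $\cT$ depth first from $x$. At each variable $y$ we record whether $\sigma_y=\eta_y$. For each new clause of $\cT$ adjacent to $y$, we record its rank in the list of $y$ by a self-delimiting code. We then record the position in that clause of its other neighbor in $\cT$, or a special symbol if the clause is $c$. A marker closes the record of $y$.

The record of $y$ takes at most $C(1+b_y)\log(k+B_y)$ bits. The whole string thus has length at most $Cw(T)\le C\Lambda$. Given $(\eta,x)$, it determines $(\sigma,c)$. This proves the claim.

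\medskip
{\it Step 3. Conclusion.} Sum \eqref{telescope} over all $\sigma\in A$ and all roots. By Step 2 and \eqref{dirichlet},
\[
 \frac h5\,\|f\|_2^2\le2n\Lambda e^{C\ell\Lambda}\,\cE(f).
\]
Since $\Lambda\ge1$, this gives $\cE(f)\ge g(\gamma,D)\|f\|_2^2$ for a suitable $C_1$. $\Box$

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Choice of the time scales}

Let $h_0=\lceil2nL/k\rceil$ and $h_{i+1}=\lfloor h_i/2\rfloor$, and let $I$ be the first index with $h_I=0$. For $0\le i<I$, put $\gamma_i=h_i/n$ and $\ell_i=\ell(\gamma_i)$. With $C_2=4C_0C_1$, define
\[
 \varepsilon_i=\gamma_i\log(5e/\gamma_i^2)+C_2\ell_i\gamma_iL^2,
 \qquad \rho_i=C_2\ell_i\,u(\gamma_i).
\]
We claim that
\begin{equation}\label{sums}
 \max_i\rho_i\le\frac12,\qquad\sum_i\rho_i\le C,\qquad\sum_i\varepsilon_i\le\frac{CL^3}k .
\end{equation}
By \eqref{udecay}, the $O(\log n)$ indices with $\ell_i=\log n$ contribute $o(1)$ to both sums. For the other indices, the first bound follows from $u\le L/k$. The third follows from the geometric decay of $\gamma_i$. For the second, note that at most $CL$ indices have $\gamma_i>k^{-16}$, and that $J(\gamma_i)$ takes each value at most $Ck$ times. Hence
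\[
 \sum_iu(\gamma_i)\le\frac{CL^2}k+Ck\sum_{J\ge1}\Big(\frac{12}k\Big)^J\le C,
\]
and \eqref{sums} is proved.

Define $D_0=L^3/k$, and define $D_{i+1}$ by the linear equation
\begin{equation}\label{Drec}
 D_{i+1}=D_i+\varepsilon_i+\rho_iD_{i+1}.
\end{equation}
By \eqref{sums},
\[
 D_0\le D_i\le\Big(D_0+\sum_j\varepsilon_j\Big)\exp\Big(2\sum_j\rho_j\Big)\le\frac{CL^3}k .
\]
The constant is absolute. For large $k$, all $D_i$ therefore lie in the range \eqref{range}.

Finally, set
\[
 g_i=g(\gamma_i,D_{i+1}),\qquad N_i=\lceil4n/g_i\rceil,\qquad t_0=0,\qquad t_{i+1}=t_i+N_i .
\]
None of these numbers depends on $\Phi$. Using $N_i\le5n/g_i$ and \eqref{Drec}, we find
\begin{equation}\label{loss}
 h_i\log\frac{eN_i}{h_i}
 \le n\Big[\gamma_i\log\frac{5e}{\gamma_i^2}+4C_1\ell_iG(\gamma_i,D_{i+1})\Big]
 =n(D_{i+1}-D_i).
\end{equation}
If $\ell_i=\log n$, then $1/\gamma_i>e^{\sqrt{\log n}}$, so $\ell_i$ is smaller than any fixed positive power of $1/\gamma_i$. Hence \eqref{Lambda} gives
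\begin{equation}\label{ti}
 t_{i+1}\le n\exp\big(C_k\gamma_i^{-1+1/(20k)}\big),\qquad0\le i<I .
\end{equation}
In particular, $t_I=e^{o(n)}$.

\subsection{Proof of Theorem \ref{main}}

Let $\Omega_i$ be the event that $H(\sigma_{t_j})\le h_j$ for all $j\le i$. The initial energy is binomial with mean $2^{-k}m\le nL/k$, so $\PP(\Omega_0)\to1$.

For every formula $\Phi$, good or not, we have
\begin{equation}\label{atom}
 \PP\big(\sigma_t=\sigma,\ \Omega_i\,\big|\,\Phi\big)\le2^{-n}e^{D_{i+1}n},
 \qquad t_i\le t\le t_{i+1}.
\end{equation}
Indeed, the law of $\sigma_{t_i}$ restricted to $\Omega_i$ is supported on $\{H\le h_i\}$. By induction on $i$, its atoms are at most $2^{-n}e^{D_in}$. Then \eqref{atom} follows from \eqref{sup} and \eqref{loss}.

We sum \eqref{atom} over the configurations that are not $D_{i+1}$-good and average over $\Phi$. Proposition \ref{prop:LD} gives
\[
 \PP\big(\Omega_i,\ \sigma_t\text{ is not $D_{i+1}$-good}\big)\le e^{-D_{i+1}n}\le e^{-D_0n},
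 \qquad t_i\le t\le t_{i+1}.
\]
There are $e^{o(n)}$ such pairs $(i,t)$. With probability tending to one, we therefore have
\begin{equation}\label{always}
 \text{for every $i<I$: if $\Omega_i$ occurs, then $\sigma_t$ is $D_{i+1}$-good for all $t\in[t_i,t_{i+1}]$.}
\end{equation}

Now fix a good formula $\Phi$. Let $A_i$ be the set in Proposition \ref{prop:gap} with $h=h_i$ and $D=D_{i+1}$. Suppose that \eqref{always} holds and that $\Omega_i\setminus\Omega_{i+1}$ occurs. Since the energy never increases, the chain then stays in $A_i$ throughout $[t_i,t_{i+1}]$. By \eqref{stay} and \eqref{loss}, the conditional probability of this is at most
\[
 2^{n/2}\,e^{(D_{i+1}-D_i)n}\,e^{-g_i(N_i-h_i)}\le2^{n/2}e^{n}e^{-3n}\le e^{-n}.
\]
There are $O(\log n)$ values of $i$. By Lemma \ref{lm:formula} we conclude that $\PP(\Omega_I)\to1$.

On $\Omega_I$ we have $\tau_h=0$ for $h\ge h_0$. For $h<h_0$, choose $i$ with $h_{i+1}\le h<h_i$. Then $\tau_h\le t_{i+1}$ and $\gamma_i\ge(h+1)/n$, so \eqref{time} follows from \eqref{ti}. $\Box$

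\subsection{Proof of Theorem \ref{completion}}

By \eqref{udecay}, we can fix $\gamma>0$ such that $G(\gamma,D)\le\min\{\varepsilon,\theta_k\}$ for all $D$ in the range \eqref{range}. By Theorem \ref{main}, there is $R$ such that $H(\sigma_{Rn})\le\gamma n$ with probability tending to one. We may also assume that $\Phi$ is good, that $\Omega_I$ occurs and that \eqref{always} holds. Then $\sigma_{Rn}$ is either a solution or $D$-good for some $D$ satisfying \eqref{range}. In the latter case, Proposition \ref{prop:cost} allows us to apply Lemma \ref{lm:path} to the set of all violated clauses. This gives the required sequence of flips.

It remains to compute the sequence. By induction from \eqref{cost}, we have $s^{(r)}(x)\ge\min\{s(x),3^{r-1}\}$ for $r\ge1$. Since $s(x)\le C_kn$, the iteration reaches $s$ after $O(\log n)$ rounds. The sets $Z$ and $T$ and the greedy coloring are then found in polynomial time. $\Box$

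\appendix

\section{Proof of Lemma \ref{lm:formula}}\label{app:formula}

For $Y\subset V$, write $y=|Y|$ and $\theta=y/n$. There are at most $(e/\theta)^y$ sets of size $y$. Recall that $m\le2^kLn/k$.

\medskip
{\it Property (F1).} A clause has at least $k-3$ variables in $Y$ with probability $p\le k^3\theta^{k-3}$. Let $j=\lfloor4y/k\rfloor+1$. For $\theta\le k^{-1/2}$ we have
\[
 \frac{emp}{j}\le2^kk^4\theta^{k-4}\le\theta^{k/2}.
\]
The probability that there are $j$ such clauses is thus at most $\theta^{kj/2}\le\theta^{2y}$. The union bound gives $\sum_{1\le y\le n/\sqrt k}(ey/n)^y=o(1)$.

\medskip
{\it Property (F2).} For a single clause $c$,
\[
 \EE\,\theta^{-(|c\cap Y|-1)_+}\le1+\sum_{j\ge2}\binom kj\theta^j\theta^{-(j-1)}\le1+2^k\theta .
\]
By Markov's inequality, $Y$ violates (F2) with probability at most $\theta^{7y/6}\exp(4^ky)$. The union bound gives $\sum_{1\le y\le\theta_kn}\big(C_k(y/n)^{1/6}\big)^y$. This is $o(1)$ if $\theta_k$ is small enough.

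\medskip
{\it Property (F3).} The exploration from $x$ is dominated by a branching process in which a variable has $X\sim\mathrm{Bin}(m,k/n)$ children and a clause has $k-1$ children. Since $\|X\|_{L^8}\le C2^kL$, Minkowski's inequality gives
\[
 \|\Gamma_j(x)\|_{L^8}\le\big(1+k\|X\|_{L^8}\big)^{j+1}\le e^{k(j+1)} .
\]
By Markov's inequality, the bound in (F3) fails for a given $j$ with probability at most $e^{-2k(j+1)}$. This is summable in $j$, uniformly in $n$, so it suffices to treat each fixed $j$.

The neighborhoods of two fixed variables converge in law to two independent Galton--Watson trees. Together with the $L^8$ bound, this shows that $n^{-1}\sum_x\Gamma_j(x)^4$ converges in probability to the corresponding expectation on the tree. That expectation is at most $e^{4k(j+1)}$.

\medskip
{\it Property (F4).} Suppose that the ball of radius $r$ around a clause contains a cycle. Then some simple path of length at most $2r$ starts at the clause and has an extra edge from its last vertex to an earlier one. The expected number of such paths in the whole factor graph is at most $\sum_{l\le2r}l\,C_k^{l+1}$. For $r=3\sqrt{\log n}$ this is $n^{o(1)}$, and Markov's inequality completes the proof. $\Box$

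\section{Proof of Proposition \ref{prop:LD}}\label{app:LD}

We first let the number of clauses be Poisson with mean $m$. In this model we exclude a bounded number of events, each of probability at most $e^{-3Dn}$. Conditioning on exactly $m$ clauses multiplies the probabilities by at most $C_k\sqrt n$, which gives the stated bound.

In the Poisson model, the $b_x$ are independent Poisson variables with mean $d=k2^{-k}m/n$. By \eqref{cond},
\begin{equation}\label{d}
 d\le L,\qquad e^{-d}\ge L^4/k .
\end{equation}

\medskip
{\it Step 1. Variables with many critical clauses.} We have
\[
 \EE\,e^{b_x}\one(b_x>10L)\le k^{-10}\,\EE\,e^{2b_x}\le k^{-10+e^2-1}\le k^{-3}.
\]
Hence the first inequality in \eqref{good} fails with probability at most $\exp(nk^{-3}-4Dn)\le e^{-3Dn}$.

\medskip
{\it Step 2. Heavy variables.} Call $(a_x)_{x\in V}$ a {\it profile} if the $a_x$ are nonnegative integers with $\sum_xa_x\le n/k^5$. There are at most $\exp(n/k^4)$ profiles.

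The number of clauses with at most three true variables is Poisson with mean at most $dk^2n$. Their variable sets are independent and uniform. For one such clause $c$, Maclaurin's inequality gives
\[
 \EE\prod_{x\in c}(1+a_x)\le(1+k^{-5})^k\le1+2k^{-4}.
\]
Therefore $\EE\prod_x(1+a_x)^{B_x}\le\exp(2dn/k^2)$. Outside an event of probability at most $e^{-3Dn}$, we thus have
\begin{equation}\label{profile}
 \sum_xB_x\log(1+a_x)\le4Dn\qquad\text{for every profile.}
\end{equation}

Assume \eqref{profile} and that there are $m$ clauses. Put $a_x=\lceil\sqrt{B_x}\,\rceil$ for heavy $x$, and $a_x=0$ otherwise. Then $a_x\le2B_x/k^6$ and $\max_xa_x=o(n)$. If $\sum_xa_x>n/k^5$, then restricting $a$ to a suitable subset gives a profile with sum at least $n/(2k^5)$. For that profile the left side of \eqref{profile} is at least $kn/4$, which is impossible. So $a$ itself is a profile. The second inequality in \eqref{good} follows, and there are at most $n/k^5$ heavy variables.

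\medskip
{\it Step 3. Exceptional clauses.} Let $F$ be the set of free variables. By \eqref{d}, \eqref{range} and the Chernoff bound,
\[
 \PP\Big(|F|<\frac{nL^4}{2k}\Big)\le\exp\Big(-\frac{nL^4}{8k}\Big)\le e^{-3Dn}.
\]
The number of tight clauses is Poisson with mean at most $2Ln$. It exceeds $kn$ with probability at most $e^{-n}$.

We exclude these two events and condition on all the $b_x$ and on the number of violated clauses. This fixes $F$. The sets of false variables of the tight clauses remain independent. Each is uniform, subject to avoiding the true variable of the clause if there is one.

Fix $Y\subset V$ with $|Y|\le n/k^5$. For each tight clause, the number of its false variables in $F\setminus Y$ is hypergeometric with mean at least $L^4/3$. It is less than three with probability at most $p=e^{-L^4/24}$. Put $\xi=D/L^2\ge1/k$. The probability that this happens for more than $\xi n$ clauses is at most
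\[
 \Big(\frac{ekp}{\xi}\Big)^{\xi n}\le\exp\Big(-\frac{L^2Dn}{25}\Big).
\]
There are at most $\exp(n/k^4)$ sets $Y$, so the union of these events has probability at most $e^{-3Dn}$. By Step 2 we may take $Y$ to be the set of heavy variables. This gives the third inequality in \eqref{good}. $\Box$

\end{document}
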